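\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U_d}
\newcommand{\Cinf}{\mathcal C_\infty}
\newcommand{\I}{\mathfrak I}
\newcommand{\Ln}{\mathfrak L_n}
\newcommand{\dch}{\mathrm d_\omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of large deviations on percolation clusters]
{A short proof of quenched large deviations for simple random walks
on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

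\begin{abstract}
Berger, Mukherjee and Okamura proved a quenched large deviation principle,
with an entropy formula for the rate function, for the pair empirical
measures of the environment seen from a simple random walk on a
supercritical percolation cluster. We give a short proof that uses neither
correctors nor min-max theorems. If a random shift $Y$ preserves the law of
the environment, then the averaged occupation measure of a polymer bridge
from $0$ to $Y$ is stationary and absolutely continuous. Jensen's inequality
therefore bounds the mean free energy of the bridge by the entropy formula,
and Kingman's theorem makes the bound almost sure. We need only ergodicity,
uniqueness of the infinite cluster, and linear growth of the chemical
distance from the origin. These hypotheses are weaker than the original ones
and hold in all the models of the original paper.
\end{abstract}
\maketitle

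\section{Motivation and introduction}

Consider simple random walk on the infinite cluster of a stationary
percolation model on $\Z^d$, $d\ge2$. This is a random walk in random
environment which is not elliptic, since closed edges cannot be crossed. We
study its large deviation principle (LDP) in a fixed typical environment.

Two methods are available for elliptic walks. The first is subadditivity,
used by Zerner \cite{Z98} and Varadhan \cite{V03} for the mean velocity. It
was carried over to percolation clusters by Kubota \cite{K12}, Mourrat
\cite{M12} and Okamura \cite{O13}. These works obtain the rate function as a
limit, without an entropy formula. The second method is due to Kosygina,
Rezakhanlou and Varadhan \cite{KRV06} and produces formulas by means of
correctors and min-max theorems. Rosenbluth \cite{R06} adapted it to random
walks. Yilmaz \cite{Y09}, and Rassoul-Agha, Sepp\"al\"ainen and Yilmaz
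\cite{RSY13}, extended it to empirical measures of the environment seen from
the particle.

Berger, Mukherjee and Okamura \cite{BMO}, following \cite{BM15}, made the
second method work on percolation clusters, including clusters with
long-range correlations. The recent continuum theory of Bazaes, Mielke and
Mukherjee \cite{BMM} also goes through correctors and two min-max steps. The
purpose of this note is to show that the first method already yields the
theorem of \cite{BMO}, formula included, once one elementary inequality
(Lemma \ref{lem-bridge}) is added to it.

\subsection{The percolation models}\label{sec-models}

Let $\Omega$ be the space of bond configurations, or of site configurations,
on $\Z^d$, with the product topology and the shifts
$(\tau_x\omega)_b=\omega_{x+b}$. In the site case an edge is open if both its
endpoints are. Write $|\cdot|$ for the $\ell^1$-norm,
$\U=\{\pm e_1,\dots,\pm e_d\}$, and $\dch$ for the graph distance along open
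edges (the \emph{chemical distance}). The set $\Omega_0$ of configurations in
which the cluster of the origin is infinite is compact. For a probability
measure $\P$ on $\Omega$ put $\P_0=\P(\,\cdot\,|\,\Omega_0)$. We make two
assumptions throughout.

\medskip
\noindent\textbf{Assumption A.} $\P$ is invariant and ergodic under the group
$(\tau_x)_{x\in\Z^d}$, and $\P$-almost surely there is exactly one infinite
cluster $\Cinf$.

\smallskip
\noindent\textbf{Assumption B.} $\P_0$-almost surely,
$\sup\{\dch(0,x)/|x|\colon x\in\Cinf\setminus\{0\}\}<\infty$.
\medskip

Five assumptions are made in \cite{BMO}. The first two, uniqueness of $\Cinf$
and invariance and ergodicity under each single shift, imply Assumption A.
The third is that, for positive constants $c_1,\dots,c_4$,
\begin{equation}\label{eq-tail}
\P\big(0,x\in\Cinf,\ \dch(0,x)\ge c_1|x|\big)
\le c_2\exp\big(-c_3(\log|x|)^{1+c_4}\big).
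\end{equation}
The right side is summable over $x\neq0$, so Assumption B follows from the
Borel--Cantelli lemma. We do not need the other two, which are an exponential
tail for the chemical distance to the next point of $\Cinf$ on a coordinate
axis, and the FKG inequality.

The concrete models treated in \cite{BMO} are the following.
\begin{itemize}
\item Supercritical Bernoulli bond and site percolation.
\item The random-cluster model with $q\ge1$ and $p$ above the slab threshold
$\widehat p_c(q)$ of \cite[Section 5.7]{G06}. For $d=2$ this means
$p>p_c(q)$. We allow both the free and the wired measure.
\item For $d\ge3$: random interlacements at any level, their vacant set at
levels $u<\overline u$, and the excursion sets of the Gaussian free field
above levels $h<\overline h$. Here $\overline u$ and $\overline h$ are the
local uniqueness thresholds of \cite{DRS14}.
\end{itemize}
Section \ref{sec-geometry}, which is independent of the rest, checks
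Assumptions A and B for these models.

\subsection{The simple random walk on the cluster}

For $\omega\in\Omega_0$ call $e\in\U$ \emph{open} if the edge $\{0,e\}$ is
open, and let $\pi(\omega,\cdot)$ be the uniform distribution on the open
$e$. Thus $\pi(\omega,e)\ge1/(2d)$ when $e$ is open. Under $P_0^{\pi,\omega}$
the walk $(X_n)$ starts at $0$ and steps from $x$ to $x+e$ with probability
$\pi(\tau_x\omega,e)$. We use the same notation for other kernels in place of
$\pi$.

\section{Main results}

\subsection{The environment Markov chain}

Let $\M_1$ be the space of probability measures on $\Omega_0\times\U$. It is
compact and metrizable in the weak topology. We write
$\langle f,\mu\rangle=\int f\,\dd\mu$. The \emph{pair empirical measure} is
\[
\Ln=\frac1n\sum_{k=0}^{n-1}\delta_{(\tau_{X_k}\omega,\;X_{k+1}-X_k)}\in\M_1 .
\]
For $\mu\in\M_1$ let $(\mu)_1$ and $(\mu)_2$ be the laws of $\omega$ and of
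$\tau_e\omega$ under $\mu$. Let $\pi_\mu(\omega,\cdot)$ be the conditional law
of $e$ given $\omega$. Define
\begin{align*}
\M_1^\circ&=\big\{\mu\in\M_1\colon (\mu)_1=(\mu)_2\ll\P_0,
\text{ and $e$ is open $\mu$-a.s.}\big\},\\
\M_1^\star&=\big\{\mu\in\M_1^\circ\colon \pi_\mu(\omega,e)>0
\text{ for all open $e$, for $(\mu)_1$-a.e. }\omega\big\}.
\end{align*}
(In \cite{BMO} the last condition is imposed $\P_0$-a.e. By Lemma
\ref{lem-erg} this is the same.) For $\mu\in\M_1^\circ$ we choose a version of
$\pi_\mu$ carried by the open $e$ for every $\omega$, and set
\[
H(\mu)=\int\log\frac{\pi_\mu}{\pi}\,\dd\mu\in[0,\log 2d].
\]
The logarithm is $\mu$-integrable because $t\log t$ is bounded on $[0,1]$. The
entropy functional of \cite{BMO} and its Legendre transforms are
\begin{gather*}
\I=H\text{ on }\M_1^\star,\qquad \I=\infty\text{ on }\M_1\setminus\M_1^\star,\\
\I^\star(f)=\sup_{\mu\in\M_1^\star}\big\{\langle f,\mu\rangle-\I(\mu)\big\},
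\qquad
\I^{\star\star}(\mu)=\sup_{f\text{ continuous}}
\big\{\langle f,\mu\rangle-\I^\star(f)\big\}.
\end{gather*}
Here $\I^\star(f)$ makes sense for every bounded measurable $f$ on
$\Omega_0\times\U$.

We record two elementary facts. First, $H$ and $\I$ are convex. Indeed, if
$\mu(\dd\omega,e)=m(\omega,e)\P_0(\dd\omega)$, then
\[
H(\mu)=\E_0\sum_e m(\cdot,e)\log
\frac{m(\cdot,e)}{\pi(\cdot,e)\sum_{e'}m(\cdot,e')},
\]
the function $a\log(a/b)$ is jointly convex, and the sets $\M_1^\circ$ and
$\M_1^\star$ are convex.

Second, let $\mu_0\in\M_1$ be proportional to
$\mathbf 1\{e\text{ open}\}\,\P_0(\dd\omega)$. It is invariant under the edge
reversal $(\omega,e)\mapsto(\tau_e\omega,-e)$, because $\P$ is shift
invariant. So $\mu_0\in\M_1^\star$, and $H(\mu_0)=0$. For $\mu\in\M_1^\circ$
and $0<t<1$ the measure $(1-t)\mu+t\mu_0$ lies in $\M_1^\star$ and has entropy
at most $H(\mu)$. Letting $t\to0$ gives, for bounded measurable $f$,
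\begin{equation}\label{eq-circ}
\langle f,\mu\rangle-H(\mu)\le\I^\star(f)\qquad\text{for all }\mu\in\M_1^\circ .
\end{equation}

\subsection{The quenched large deviation principle}

The following statements are numbered as in \cite{BMO}.

\begin{theorem}[Quenched LDP for $\Ln$]\label{thm-ldp}
Under Assumptions A and B, for $\P_0$-almost every $\omega$, all closed
$\mathcal F\subset\M_1$ and all open $\mathcal G\subset\M_1$,
\begin{align*}
\limsup_{n\to\infty}\frac1n\log P_0^{\pi,\omega}(\Ln\in\mathcal F)
&\le-\inf_{\mathcal F}\I^{\star\star},\\
\liminf_{n\to\infty}\frac1n\log P_0^{\pi,\omega}(\Ln\in\mathcal G)
&\ge-\inf_{\mathcal G}\I^{\star\star}.
\end{align*}
The rate function $\I^{\star\star}$ is convex and its level sets are compact.
\end{theorem}

The double transform cannot be omitted:

\begin{lemma}\label{lem-lsc}
$\I$ is not lower semicontinuous. In particular $\I\ne\I^{\star\star}$.
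\end{lemma}

The substance of Theorem \ref{thm-ldp} is the next formula, which is stated
in \cite{BMO} for continuous $f$.

\begin{theorem}[Logarithmic moment generating functions]\label{thm-mgf}
Under Assumptions A and B, for every bounded measurable $f$ on
$\Omega_0\times\U$,
\[
\lim_{n\to\infty}\frac1n\log
E_0^{\pi,\omega}\big[\exp\big(n\langle f,\Ln\rangle\big)\big]=\I^\star(f)
\qquad\P_0\text{-a.s.}
\]
\end{theorem}

Let $\xi(\mu)=\int e\,\dd\mu\in\R^d$, so that $\xi(\Ln)=X_n/n$.

\begin{cor}[Quenched LDP for the mean velocity]\label{cor-velocity}
For $\P_0$-almost every $\omega$, the laws of $X_n/n$ satisfy an LDP with rate
function $J(x)=\inf_{\xi(\mu)=x}\I^{\star\star}(\mu)$. This is the lower
semicontinuous envelope of $J_0(x)=\inf_{\xi(\mu)=x}\I(\mu)$, and $J=J_0$ off
the relative boundary of $\{J_0<\infty\}$.
\end{cor}

\begin{remark}
In \cite{BMO} the rate function of the corollary is given as $J_0$. On the
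boundary one does have to take the envelope. If all edges are open, then
$P_0^{\pi,\omega}(X_n=ne_1)=(2d)^{-n}$, while $J_0(e_1)=\infty$ because every
$\mu\in\M_1^\star$ charges all $2d$ steps.
\end{remark}

\subsection{Earlier proof techniques and comparison with ours}

The proof of Theorem \ref{thm-mgf} in \cite{BMO} has three parts.

\emph{Lower bound.} This is a change of measure combined with Kozlov's
ergodicity argument \cite{K85}. We follow \cite{Y09,BMO} here and claim
nothing new.

\emph{Upper bound.} In \cite{BMO} one introduces bounded gradient fields on
the cluster with an induced mean zero property, and proves that their
correctors grow sublinearly. This uses the FKG inequality and ergodic
arguments by induction on the dimension. The outcome is a bound by a second
variational formula, an infimum over gradients.

\emph{Equivalence of bounds.} The two formulas are then matched. This takes
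two min-max theorems, an entropy penalization, a weak limit of approximate
gradients, and a proof that the limit has induced mean zero.

Section \ref{sec-ub} replaces the last two parts. It builds measures in
$\M_1^\circ$ directly from the partition function, so there is no second
formula and nothing to match. For a polymer with a free endpoint, the two
marginals of the occupation measure differ by a boundary term. We pin the
endpoint at a return of the environment to a fixed set. The boundary term
then vanishes exactly, because first-return maps preserve measure.

The ingredients have precedents. The closest work is that of Rassoul-Agha and
Sepp\"al\"ainen \cite{RS14}, who reduce the free energy to point-to-point free
energies in rational directions by Kingman's theorem. They exclude
percolation clusters and take the entropy formula from \cite{RSY13}. The
function $-S$ in Section \ref{sec-ub} is an analogue of Ma\~n\'e's potential
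\cite{Ma97}, and making invariant measures out of closed curves is standard in
that theory. For such potentials in stationary media see \cite{DS09,AS12}.
Comparing a path law with the Markov kernel of its occupation measure is a
familiar entropy argument; compare \cite{DE97}. Induced shifts on the cluster
appear in \cite{GM04,BB07}. Approximating by points from which all distances
grow linearly is a device from Boivin's shape theorem \cite{Bo90,Bj10}. Our
contribution is Lemma \ref{lem-bridge}, which we have not seen elsewhere, and
the observation that it makes the duality theory unnecessary.

Sections \ref{sec-lb} and \ref{sec-ub} contain the lower and the upper bound.
Section \ref{sec-proofs} deduces the four statements above, and Section
\ref{sec-geometry} treats the examples.

\section{Lower bounds of Theorem \ref{thm-ldp} and Theorem \ref{thm-mgf}}
\label{sec-lb}

\subsection{An ergodic theorem for the tilted chain}

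\begin{lemma}\label{lem-erg}
Let $\mu\in\M_1^\star$. Then $(\mu)_1$ is equivalent to $\P_0$. If $\omega$ has
law $(\mu)_1$ and $X$ has law $P_0^{\pi_\mu,\omega}$, then the Markov chain
$\eta_k=(\tau_{X_k}\omega,X_{k+1}-X_k)$ is stationary and ergodic, with
marginal $\mu$.
\end{lemma}

\begin{proof}
Stationarity follows from $(\mu)_1=(\mu)_2$. Call $B\subset\Omega_0$
\emph{absorbing} if $\mu(\omega\in B,\ \tau_e\omega\notin B)=0$. The set
$B_0=\{\dd(\mu)_1/\dd\P_0>0\}$ is absorbing, since $(\mu)_2(B_0)=1$.

Let $B\subset B_0$ be absorbing with $\P_0(B)>0$. As $\mu\in\M_1^\star$, for
$\P$-a.e.\ $\omega\in B$ we have $\tau_e\omega\in B$ for all open $e$. By shift
invariance this holds almost surely at all translates of $\omega$ at once.
Hence $\{x\colon\tau_x\omega\in B\}$ is either empty or all of $\Cinf$. It is
nonempty with positive probability, so by ergodicity it is nonempty almost
surely. Thus $\P_0(B)=1$. Taking $B=B_0$ proves the equivalence.

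A stationary Markov chain is ergodic if every set $D$ with
$\mathbf 1_D(\eta_0)=\mathbf 1_D(\eta_1)$ a.s.\ has probability $0$ or $1$.
Given the environment in $\eta_1$, the step in $\eta_1$ is independent of
$\eta_0$. So such a $D$ agrees $\mu$-a.e.\ with $B\times\U$ for an absorbing
$B\subset B_0$, and therefore $\mu(D)\in\{0,1\}$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{lemma}[The lower bound]\label{lem-lb}
Let $\mu\in\M_1^\star$, let $\mathcal G\ni\mu$ be open, and let $f$ be bounded
and measurable. Then $\P_0$-almost surely,
\[
\liminf_{n\to\infty}\frac1n\log
E_0^{\pi,\omega}\big[\exp\big(n\langle f,\Ln\rangle\big);\,\Ln\in\mathcal G\big]
\ge\langle f,\mu\rangle-\I(\mu).
\]
\end{lemma}

\begin{proof}
Put $g=f-\log(\pi_\mu/\pi)\in L^1(\mu)$. By a change of measure the
expectation is at least
$E_0^{\pi_\mu,\omega}[\exp(n\langle g,\Ln\rangle);\,\Ln\in\mathcal G]$. By Lemma
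\ref{lem-erg} and Birkhoff's theorem, for $\P_0$-a.e.\ $\omega$ we have
$\Ln\to\mu$ and $\langle g,\Ln\rangle\to\langle g,\mu\rangle$,
$P_0^{\pi_\mu,\omega}$-almost surely. So for each $\eps>0$ the expectation is
at least $(1-o(1))\exp(n\langle g,\mu\rangle-n\eps)$. Finally
$\langle g,\mu\rangle=\langle f,\mu\rangle-\I(\mu)$.
\end{proof}

\section{Upper bound of Theorem \ref{thm-mgf}}\label{sec-ub}

Fix a bounded measurable $f$. After subtracting a constant from $f$ we may
assume that $\I^\star(f)=0$. Put $\kappa=\|f\|_\infty+\log 2d$.

\subsection{The bridge inequality}

Give an open path $\gamma=(x_0,\dots,x_n)$ in $\Cinf$ the weight
\[
W_\omega(\gamma)=\prod_{k=0}^{n-1}\pi(\tau_{x_k}\omega,x_{k+1}-x_k)
\exp f(\tau_{x_k}\omega,x_{k+1}-x_k)\ \ge\ \exp(-\kappa n).
\]
For $x,y\in\Cinf$ let $Z_n^\omega(x,y)\le\exp(\kappa n)$ be the total weight of
the open paths of length $n$ from $x$ to $y$, and define
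\[
S_\omega(x,y)=\sup_{n\ge0}\,\log Z_n^\omega(x,y)\in(-\infty,\infty].
\]
Clearly $S_\omega(x,y)=S_{\tau_x\omega}(0,y-x)$. By concatenating paths, and by
keeping only a shortest path, we get
\begin{equation}\label{eq-S}
S_\omega(x,z)\ge S_\omega(x,y)+S_\omega(y,z),\qquad
S_\omega(x,y)\ge-\kappa\,\dch(x,y).
\end{equation}

\begin{lemma}[Bridge inequality]\label{lem-bridge}
Let $\nu\ll\P_0$ be a probability measure, and let
$Y=Y(\omega)\in\Cinf\setminus\{0\}$ be measurable with
$\int\dch(0,Y)\,\dd\nu<\infty$. If the map
$\omega\mapsto\tau_{Y(\omega)}\omega$ preserves $\nu$, then
\[
\int S_\omega(0,Y)\,\nu(\dd\omega)\le0 .
\]
\end{lemma}

\begin{proof}
Fix $M\in\N$. Let $N=N(\omega)$ be the smallest maximizer of
$n\mapsto Z_n^\omega(0,Y)$ over $n\le\dch(0,Y)+M$, and put
$Z=Z_N^\omega(0,Y)$. Then $N\ge1$, and both $N$ and $\log Z$ are
$\nu$-integrable. As $M\uparrow\infty$, $\log Z$ increases to $S_\omega(0,Y)$.
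By monotone convergence it suffices to prove $\int\log Z\,\dd\nu\le0$.

Sample $\omega$ from $\nu$. Then sample an open path
$\gamma=(x_0,\dots,x_N)$ from $0$ to $Y$ with probability
$W_\omega(\gamma)/Z$. Write $\mathbf E$ for the joint expectation, and define
$\mu\in\M_1$ by
\begin{equation}\label{eq-occ}
\mathbf E\sum_{k=0}^{N-1}g(\tau_{x_k}\omega,x_{k+1}-x_k)
=\mathbf E[N]\,\langle g,\mu\rangle .
\end{equation}
We claim that $\mu\in\M_1^\circ$. It charges only open steps. If $\P(B)=0$,
then $\nu$-a.s.\ no translate of $\omega$ lies in $B$, so $(\mu)_1\ll\P_0$. If
$g(\omega,e)=\varphi(\tau_e\omega)-\varphi(\omega)$ with $\varphi$ bounded,
then the sum in \eqref{eq-occ} telescopes to
$\varphi(\tau_Y\omega)-\varphi(\omega)$, which has mean zero by hypothesis.
Hence $(\mu)_1=(\mu)_2$, and the claim holds.

Let $Q_\omega(\gamma)=\prod_{k<N}\pi_\mu(\tau_{x_k}\omega,x_{k+1}-x_k)$. For
fixed $\omega$ the length $N$ is fixed, so the numbers $Q_\omega(\gamma)$ sum to
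at most $1$ over the paths $\gamma$ that can be sampled. Therefore
\[
\mathbf E\big[Z\,Q_\omega(\gamma)/W_\omega(\gamma)\big]\le1 .
\]
Now apply Jensen's inequality, then \eqref{eq-occ} with
$g=f-\log(\pi_\mu/\pi)\in L^1(\mu)$, and then \eqref{eq-circ}:
\[
\int\log Z\,\dd\nu\le\mathbf E\log\frac{W_\omega(\gamma)}{Q_\omega(\gamma)}
=\mathbf E[N]\,\big(\langle f,\mu\rangle-H(\mu)\big)
\le\mathbf E[N]\,\I^\star(f)=0 .\qedhere
\]
\end{proof}

\subsection{Sublinear growth along lines}

For $K\in\N$ let
\[
A=A_K=\{\omega\in\Omega_0\colon\dch(0,x)\le K|x|\text{ for all }x\in\Cinf\}.
\]
By Assumption B these sets increase to a set of full $\P_0$-measure. Fix $K$
with $\P(A)>0$.

We use two classical facts about a measure-preserving map of a probability
space. Neither requires ergodicity.
\begin{itemize}
\item (Poincar\'e and Kac, see \cite{P89}.) On a set of positive measure the
first return time is a.s.\ finite and integrable, and the first-return map
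preserves the conditional measure.
\item (Kingman \cite{K68}.) If $T$ is the map, $s_j\in L^1$,
$s_{i+j}\ge s_i+s_j\circ T^i$ and $\sup_j\E[s_j]/j<\infty$, then $s_j/j$
converges a.s.\ and in $L^1$ to a $T$-invariant limit.
\end{itemize}

\begin{lemma}\label{lem-line}
Let $z\in\Z^d\setminus\{0\}$, and let $r_1<r_2<\cdots$ be the integers $r\ge1$
with $\tau_{rz}\omega\in A$. For $\P$-a.e.\ $\omega\in A$ there are infinitely
many of them, $r_{j+1}/r_j\to1$, and
\[
\limsup_{j\to\infty}\frac{S_\omega(0,r_jz)}{r_j}\le0 .
\]
\end{lemma}

\begin{proof}
The first-return map $T\omega=\tau_{r_1z}\omega$ preserves $\P(\,\cdot\,|A)$,
and $r_1$ is integrable on $A$. Since $r_j=\sum_{i<j}r_1\circ T^i$, Birkhoff's
theorem shows that $r_j/j$ has a limit in $[1,\infty)$. In particular
$r_{j+1}/r_j\to1$.

By uniqueness of the infinite cluster, $r_jz\in\Cinf$. So on $A$ we have
$\dch(0,r_jz)\le K|z|r_j$, which is integrable. Put $s_j=S_\omega(0,r_jz)$. If
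$B\subset A$ is $T$-invariant and $\P(B)>0$, then Lemma \ref{lem-bridge}
applies with $\nu=\P(\,\cdot\,|B)$ and $Y=r_jz$, because
$\tau_Y\omega=T^j\omega$. It gives
\begin{equation}\label{eq-B}
\E[s_j;B]\le0 .
\end{equation}
By \eqref{eq-S} we have $s_j\ge-\kappa K|z|r_j$ and
$s_{i+j}\ge s_i+s_j\circ T^i$. Together with \eqref{eq-B} for $B=A$, this
verifies the hypotheses of Kingman's theorem. Thus $s_j/j\to s$ a.s.\ and in
$L^1$ on $A$, with $s$ invariant. Taking $B=\{s>0\}$ in \eqref{eq-B} gives
$\E[s;s>0]\le0$, so $s\le0$ a.s.
\end{proof}

\subsection{Proof of the upper bound}

\begin{lemma}[The upper bound]\label{lem-ub}
$\P_0$-almost surely,
\[
\limsup_{n\to\infty}\frac1n\log
E_0^{\pi,\omega}\big[\exp\big(n\langle f,\Ln\rangle\big)\big]\le0=\I^\star(f).
\]
\end{lemma}

\begin{proof}
Since $K$ can be taken arbitrarily large, it is enough to consider
$\omega\in A$ for which Lemma \ref{lem-line} holds for every $z$. Let
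$x_n\in\Cinf$ maximize $Z_n^\omega(0,\cdot)$. Then $|x_n|\le n$ and
\[
E_0^{\pi,\omega}\big[\exp\big(n\langle f,\Ln\rangle\big)\big]
=\sum_xZ_n^\omega(0,x)\le(2n+1)^d\exp S_\omega(0,x_n).
\]
By compactness it suffices to show that $\limsup S_\omega(0,x_n)/n\le0$ along
any subsequence on which $x_n/n$ converges, say to $v$.

Given $\eps>0$, choose $z\in\Z^d\setminus\{0\}$ and $\ell\in\N$ with
$|z/\ell-v|<\eps$. Let $y_n=r_jz$, where $j=j(n)$ is the first index with
$r_j\ge n/\ell$. Since $r_{j+1}/r_j\to1$, we have $y_n/n\to z/\ell$. So
$|x_n-y_n|\le\eps n$ for large $n$ in the subsequence. As
$\tau_{y_n}\omega\in A$, this implies $\dch(x_n,y_n)\le K\eps n$. By
\eqref{eq-S} and Lemma \ref{lem-line},
\[
S_\omega(0,x_n)\le S_\omega(0,y_n)+\kappa\,\dch(x_n,y_n)\le o(n)+\kappa K\eps n .
\]
Let $\eps\to0$.
\end{proof}

\section{Proofs of Theorem \ref{thm-mgf}, Theorem \ref{thm-ldp},
Corollary \ref{cor-velocity} and Lemma \ref{lem-lsc}}\label{sec-proofs}

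\begin{proof}[Proof of Theorem \ref{thm-mgf}]
The upper bound is Lemma \ref{lem-ub}. For the lower bound apply Lemma
\ref{lem-lb} with $\mathcal G=\M_1$ along a maximizing sequence for
$\I^\star(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
As a supremum of continuous affine functions on a compact space,
$\I^{\star\star}$ is convex with compact level sets.

Both $\I^\star(f)$ and the normalized logarithms in Theorem \ref{thm-mgf} are
$1$-Lipschitz in $f$ for the supremum norm. By separability, that theorem
holds for all continuous $f$ outside a single null set. Let $\mathcal F$ be
closed and $a<\inf_{\mathcal F}\I^{\star\star}$. The open sets
$\{\mu\colon\langle f,\mu\rangle-\I^\star(f)>a\}$, with $f$ continuous, cover
$\mathcal F$, so finitely many of them do. By Markov's inequality and Theorem
\ref{thm-mgf}, $\Ln$ lies in any one of them with probability at most
$\exp(-na+o(n))$. This proves the upper bound.

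Next apply Lemma \ref{lem-lb} with $f=0$ to each set of a countable base of
$\M_1$, along a minimizing sequence for $\I$ in that set. Outside a single
null set, this gives the lower bound $-\inf_{\mathcal G}\I$ for all open
$\mathcal G$. Since $\I$ is convex, nonnegative and not identically infinite,
the Fenchel--Moreau theorem \cite[Chapter I]{ET76} says that $\I^{\star\star}$
is its lower semicontinuous envelope. Hence
\begin{equation}\label{eq-open}
\inf_{\mathcal G}\I=\inf_{\mathcal G}\I^{\star\star}
\qquad\text{for all open }\mathcal G,
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-velocity}]
The map $\xi$ is continuous, so the contraction principle gives the LDP with
the lower semicontinuous rate function $J$. By \eqref{eq-open}, $J$ and $J_0$
have the same infimum over every open set. Thus $J$ is the lower
semicontinuous envelope of $J_0$. A proper convex function on $\R^d$, such as
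$J_0$, agrees with its envelope off the relative boundary of its domain
\cite[Theorem 7.4]{R70}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-lsc}]
We have $\mu_0(e=\pm e_i)>0$ for each $i$. Otherwise $\Cinf$ would a.s.\ lie in
one hyperplane orthogonal to $e_i$, whose position would have a
shift-invariant law on $\Z$. The measure $\mu=\mu_0(\,\cdot\,|\,e=\pm e_1)$ is
invariant under edge reversal, so it lies in $\M_1^\circ$. If it were in
$\M_1^\star$, then by Lemma \ref{lem-erg} it would charge $\{e=\pm e_2\}$.
Hence $\I(\mu)=\infty$. But $\mu$ is the limit as $t\downarrow0$ of the
measures $(1-t)\mu+t\mu_0\in\M_1^\star$, on which $\I\le\log2d$.
\end{proof}

\section{The chemical distance in the concrete models}\label{sec-geometry}

\begin{lemma}
All models listed in Section \ref{sec-models} satisfy Assumptions A and B.
\end{lemma}

\begin{proof}
\emph{Site models.} For the four site models, \cite[Section 2]{DRS14} verifies
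conditions that include ergodicity and imply uniqueness of $\Cinf$. Under
these conditions, \cite[Theorem 1.3]{DRS14} gives $c,C,\Delta>0$ such that,
with probability at least $1-C\exp(-c(\log R)^{1+\Delta})$, any two points of
$\Cinf\cap[-R,R]^d$ are at chemical distance at most $CR$. Assumption B
follows by Borel--Cantelli.

\smallskip
\emph{Bond models.} For Bernoulli percolation and the random-cluster model,
Assumption A is in \cite[(4.19), (4.23), (5.99)]{G06}. For Bernoulli
percolation, \cite[Theorem 1.1]{AP96} gives \eqref{eq-tail} with an
exponentially small right side. It remains to prove Assumption B for the
random-cluster model. As in \cite{O13,BMO}, we use the renormalization of
Antal and Pisztora \cite{AP96}. We include the argument for completeness.

\smallskip
\emph{Step 1: good blocks.} Let $\Lambda_r=[-r,r]^d$. For even $L$ and
$u\in\Z^d$, the \emph{block} $u$ is the cube $Q_u=Lu+[0,L)^d$. Call a vertex
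\emph{long} if an open path joins it to a vertex at $\ell^\infty$-distance
$L/2$. Call $u$ \emph{good} if $Q_u$ contains a long vertex and any two long
vertices of $Lu+\Lambda_{2L}$ are joined by an open path in
$Lu+\Lambda_{3L}$. Otherwise call $u$ \emph{bad}. This event depends only on
the edges in $Lu+\Lambda_{3L}$. We claim that, for constants $\delta_L\to0$,
\begin{equation}\label{eq-good}
\P\big(u\text{ is bad}\,\big|\,\text{edges outside }Lu+\Lambda_{4L}\big)
\le\delta_L\qquad\text{a.s.}
\end{equation}
By the DLR property \cite[Section 4.4]{G06}, it suffices to take $u=0$ and
bound the probability in $\Lambda_{4L}$ uniformly in the boundary condition.

For $d\ge3$ we use Pisztora's theorem \cite[Theorem 3.1]{P96}. It says that
for $p>\widehat p_c(q)$ and $\eps>0$ the following has probability tending to
$1$ as $n\to\infty$, uniformly in the boundary condition: the open edges of a
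cube of side $n$ form a component touching all its faces, and no other
component of diameter at least $\eps n$. Applied to $Q_0$ and to
$\Lambda_{3L}$, this gives \eqref{eq-good}.

For $d=2$ the dual model is subcritical, since $p_c(q)$ is the self-dual point
\cite{BD12}. In a subcritical model, the wired measure on a ball of radius $n$
connects the centre to the boundary with probability at most $\exp(-cn)$
\cite[Theorem 1.2]{DRT19}. By comparison of boundary conditions and a union
bound, with probability tending uniformly to $1$, no dual-open path of
diameter at least $L/20$ meets $\Lambda_{3L}$. On this event $Q_0$ is crossed
by an open path. Cut $\Lambda_{3L}$ into horizontal strips, and also into
vertical strips, of width between $L/10$ and $L/5$. On the same event each
strip is crossed lengthwise by an open path. These crossings form a connected
grid, which meets every open path in $\Lambda_{3L}$ of diameter at least
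$L/2$. So $0$ is good, and \eqref{eq-good} follows.

\smallskip
\emph{Step 2: a Peierls bound.} Among any $k$ blocks, at least $k/8^d$ are
congruent modulo $8$. By \eqref{eq-good}, $k$ given blocks are therefore all
bad with probability at most $\delta_L^{k/8^d}$. There are at most $C_d^m$
connected sets of $m$ blocks containing the block $0$, and each has $2^m$
subsets. Fix $L$ large. By Borel--Cantelli there is a.s.\ an $m_0<\infty$ such
that, in every connected set of $m\ge m_0$ blocks containing $0$, fewer than
half of the blocks are bad.

\smallskip
\emph{Step 3: short paths.} Let $0,x\in\Cinf$. Take a nearest-neighbour path
$\Gamma$ of at most $|x|+1$ blocks from the block of $0$ to the block of $x$.
Let $D$ be the connected component of $\Gamma\cup\{\text{bad blocks}\}$ that
contains $\Gamma$. By Step 2, $|D|\le\max(m_0,2|\Gamma|)$. Put
$V=\Z^d\cap\bigcup_{u\in D}(Lu+\Lambda_{4L})$.

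For a component $F$ of $\Z^d\setminus D$, let $\partial F$ be the set of blocks
of $F$ adjacent to $D$. These blocks are good. Since $D$ is connected,
$\partial F$ is connected by steps of $\ell^\infty$-length one
\cite[Lemma 2]{T13}. Hence any two long vertices in the blocks of $\partial F$
are joined by an open path in $V$.

Now take any open path from $0$ to $x$. All its vertices lie in $\Cinf$, so
they are long. Each maximal stretch of the path outside the blocks of $D$
begins and ends in blocks of the same set $\partial F$, and so can be replaced
by an open path in $V$. Therefore
\[
\dch(0,x)\le|V|\le(8L+1)^d\max(m_0,\,2|x|+2),
\]
which gives Assumption B.
\end{proof}

\end{document}
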